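# On Globally Optimal Robust Beamforming for Gaussian MISO Downlink Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a multiuser multiple-input single-output (MISO) downlink in which the transmitter knows each channel up to an ellipsoidal error. The task is to find beamformers of least power that meet every signal-to-interference-plus-noise ratio (SINR) target for all possible errors. This problem is non-convex. Existing methods solve either a conservative restriction of it or a semidefinite relaxation whose exactness is known only in special cases. This paper treats the general case. We prove that every Karush-Kuhn-Tucker (KKT) point is globally optimal, and that the optimum is unique up to phases. A fixed point iteration is shown to converge linearly to the optimum from any feasible start. A second algorithm needs no feasible start, and attains the targets within a factor $1-\varepsilon$ using a number of convex programs polynomial in the dimensions, $1/\varepsilon$ and the logarithm of the signal-to-noise ratio (SNR). For spherical errors we also show that the relaxation is exact for all channels if and only if the targets satisfy $\sum_i(1+\gamma_i)^{-1}\le1$. An example illustrates the results.

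## I. Introduction

Power minimization under SINR constraints is a basic design problem of the multiantenna downlink. With perfect channel state information (CSI), it is solved exactly by semidefinite relaxation (SDR) [1], or by second-order cone programming once the phase of each useful signal has been fixed [2]. In the worst-case robust version, the constraints must hold over an ellipsoid of channels. The phase of the useful signal then varies over the ellipsoid and cannot be fixed.

Two approaches have been developed. The convex programs in [3]–[5] restrict the feasible set, so their solutions are safe but need not be optimal. The SDR of [6] enlarges the feasible set, and solves the problem when its solution has rank one. This usually happens in simulations. Song et al. [7] proved that it happens for sufficiently small errors, and also studied transmitters with two antennas. Ma et al. [8] gave an explicit sufficient condition, which requires each error to be small compared with the distance of the nominal channel from the span of the others. To our knowledge, two questions have remained open: whether the robust problem can be solved globally and efficiently in general, and when its SDR is exact regardless of the size of the errors.

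In this paper we answer both questions, starting from the analysis of the MISO wiretap channel by Li and Petropulu [9]. They wrote the KKT conditions of a non-convex covariance problem as an eigenvector equation together with a largest-eigenvalue condition. They obtained the structure of the solution from the fact that a rank-one matrix minus a positive definite one has at most one positive eigenvalue, and they searched for it by a fixed point iteration. We apply that eigenvalue count to the multipliers of the robust constraints. It leads to an inequality between any two feasible points, which makes the eigenvector equation sufficient for global optimality even where the largest-eigenvalue condition fails. Our contributions are as follows.

- For arbitrary dimensions, targets and ellipsoids, every KKT point is globally optimal, and the optimum is unique up to phases (Theorem 1).
- For spherical errors of arbitrary size, the SDR is exact if $\sum_i(1+\gamma_i)^{-1}\le1$. For all other targets its gap can be arbitrarily large (Theorem 2).
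- A sequence of semidefinite programs converges to the global optimum at an explicit linear rate (Theorem 3).
- There is an approximation scheme whose iteration count is polynomial in the dimensions, the inverse accuracy and the logarithm of the SNR (Theorem 4).

Section II states the problem, and Section III gives the inequality. Optimality conditions and the SDR are treated in Section IV, and the two algorithms in Sections V and VI. Section VII contains an example, and Section VIII concludes. The longer proofs are in the appendices.

### A. Notation

The superscript $\dagger$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or spectral norm. We write $A\succeq0$ ($A\succ0$) for a positive semidefinite (definite) matrix. For lists of vectors $x=(x_1,\dots,x_K)$ and $y=(y_1,\dots,y_K)$, we put $\langle x,y\rangle=\mathrm{Re}\sum_jx_j^\dagger y_j$ and $\|x\|^2=\langle x,x\rangle$. A *rotation* of $y$ multiplies each $y_j$ by its own complex number of modulus one. Logarithms are natural.

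## II. System Model and Problem Statement

A transmitter with $N$ antennas serves $K$ single-antenna users with beamformers $w_1,\dots,w_K\in\mathbb C^N$. User $i$ has noise power $\sigma_i^2>0$ and SINR target $\gamma_i>0$. Its channel lies in

$$\mathcal U_i=\{\bar h_i+C_i\omega:\ \omega\in\mathbb C^N,\ \|\omega\|\le1\},$$

where $C_i$ is any $N\times N$ matrix, possibly singular. The errors are *spherical* if every $C_i$ is a multiple of the identity. The robust beamforming problem is

$$P^\star=\min_w\|w\|^2\quad\text{s.t.}\quad\frac{|h^\dagger w_i|^2}{\sum_{j\ne i}|h^\dagger w_j|^2+\sigma_i^2}\ge\gamma_i\quad\forall h\in\mathcal U_i,\ \forall i.\tag{1}$$

Rotations preserve both power and feasibility. The minimum is attained if (1) is feasible, and otherwise we set $P^\star=\infty$. The SDR of (1) is

$$P_{\rm SDR}=\min_{W_j\succeq0}\sum_j\mathrm{Tr}\,W_j\quad\text{s.t.}\quad h^\dagger\Big(\frac{W_i}{\gamma_i}-\sum_{j\ne i}W_j\Big)h\ge\sigma_i^2\quad\forall h\in\mathcal U_i,\ \forall i.\tag{2}$$

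We use homogeneous coordinates. Let $e_0$ be the first unit vector of $\mathbb C^{N+1}$, and define

$$J=\mathrm{diag}(1,-I_N),\qquad\mathcal B=\{(1,\omega):\|\omega\|\le1\},\qquad E_i=\sigma_i^{-1}[\bar h_i,\ C_i],$$

$$p_i(w)=\gamma_i^{-1/2}E_i^\dagger w_i,\qquad F_i(w)=\big[(E_i^\dagger w_j)_{j\ne i},\ e_0\big].$$

A vector $p$ and a matrix $F$ form an *admissible pair* if

$$p^\dagger\xi\ne0\quad\text{and}\quad\|F^\dagger\xi\|\le|p^\dagger\xi|\qquad\forall\xi\in\mathcal B.$$

Since $\|F_i(w)^\dagger\xi\|\ge1$ on $\mathcal B$, the point $w$ is feasible if and only if all the pairs $(p_i(w),F_i(w))$ are admissible. We measure the SNR per unit power by $\eta=2\max_i\|E_i\|^2/\gamma_i$.

We will use the following multiplier rule [10]. Consider minimizing a smooth function subject to constraints $g(x,\xi)\ge0$, where $\xi$ ranges over a compact set and $g$, $\nabla_xg$ are continuous. Suppose that at a local minimizer some direction gives every active constraint a positive derivative. Then the gradient of the objective is a finite nonnegative combination of gradients of active constraints.

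In our problems the multipliers of user $i$ enter only through a nonnegative combination $R_i$ of matrices $\xi\xi^\dagger$ with $\xi\in\mathcal B$. Such a matrix belongs to

$$\mathcal R=\{R\succeq0:\ \mathrm{Tr}(RJ)\ge0\}.$$

Given $R_1,\dots,R_K\in\mathcal R$, we write

$$r_i=e_0^\dagger R_ie_0,\qquad Y_i=E_iR_iE_i^\dagger,\qquad\Theta_j=\frac{Y_j}{\gamma_j}-\sum_{i\ne j}Y_i.\tag{3}$$

## III. An Inequality Between Feasible Points

The first lemma is the eigenvalue count of [9, Lemma 6], in semidefinite form, applied to a multiplier. Lemmas 1 and 2 are proved in Appendix A.

**Lemma 1.** *Let $R\succeq0$ and $\mathrm{Tr}(RJ)>0$. Then $R=\sum_{l=0}^N\xi_l\xi_l^\dagger$, where $\xi_k^\dagger J\xi_l=0$ for $k\ne l$, and the numbers $\theta_l=\xi_l^\dagger J\xi_l$ satisfy $\theta_l\le0$ for $l\ge1$ and $\sum_{l\ge1}|\theta_l|<\theta_0$.*

**Lemma 2.** *Let $(p,F)$ and $(q,G)$ be admissible, with $F$ and $G$ of the same size. Then*

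$$|\mathrm{Tr}(F^\dagger RG)|\le|p^\dagger Rq|\qquad\forall R\in\mathcal R.\tag{4}$$

For $R=\xi\xi^\dagger$, inequality (4) is immediate. The lemma says that it survives averaging over the ellipsoid, although the terms averaged on the right have different phases. Consequently one phase per user can be chosen *after* the multipliers are known.

**Lemma 3.** *Let $x$ and $y$ be feasible for (1), and let $R_1,\dots,R_K\in\mathcal R$. After a suitable rotation of $y$,*

$$\mathrm{Re}\sum_jx_j^\dagger\Theta_jy_j\ge\sum_ir_i.\tag{5}$$

To see this, rotate $y$ so that $x_i^\dagger Y_iy_i\ge0$ for every $i$. The rotated point is feasible, so Lemma 2 gives

$$\frac{x_i^\dagger Y_iy_i}{\gamma_i}=|p_i(x)^\dagger R_ip_i(y)|\ge\mathrm{Re}\,\mathrm{Tr}\big(F_i(x)^\dagger R_iF_i(y)\big)=\mathrm{Re}\sum_{j\ne i}x_j^\dagger Y_iy_j+r_i.$$

Summing over $i$ yields (5).

## IV. Conditions for Optimal Beamformers

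The Lagrangian of (1) is

$$\|w\|^2-\sum_i\mathrm{Tr}\big[R_i(p_ip_i^\dagger-F_iF_i^\dagger)\big]=\|w\|^2-\sum_jw_j^\dagger\Theta_jw_j+\sum_ir_i.$$

We call a feasible $w$ a *KKT point* if there are $R_i\in\mathcal R$ such that

$$\Theta_jw_j=w_j,\qquad\mathrm{Tr}\big[R_i(p_ip_i^\dagger-F_iF_i^\dagger)\big]=0\qquad\forall i,j.\tag{6}$$

In the direction $w$, every active constraint $|p_i^\dagger\xi|^2-\|F_i^\dagger\xi\|^2\ge0$ has derivative $2$. Hence every local minimizer is a KKT point.

**Theorem 1.** *Let $w$ be a KKT point of (1). Every feasible $y$ has a rotation for which*

$$\|y\|^2\ge\|w\|^2+\|y-w\|^2.\tag{7}$$

*Thus $w$ is globally optimal, and the KKT points, the local minimizers and the global minimizers are exactly the rotations of $w$.*

*Proof.* By (6), $\sum_ir_i=\sum_jw_j^\dagger\Theta_jw_j=\|w\|^2$. Lemma 3 with $x=w$ therefore gives $\langle w,y\rangle\ge\|w\|^2$, which is (7). $\square$

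*Remark.* The proof shows that $\mathrm{Re}\sum_j(\Theta_jw_j)^\dagger(y_j-w_j)\ge0$ follows from complementary slackness alone. So KKT points remain globally optimal if the objective is any differentiable convex function and further differentiable convex constraints are added, provided all are invariant under rotations. Per-antenna power limits are an example.

The multiplier rule also applies to (2), with $W_j\succeq0$ written as $u^\dagger W_ju\ge0$ for unit vectors $u$. The direction $(W_j+\delta I)_j$, for small $\delta>0$, satisfies its hypothesis. An optimal solution of (2) therefore obeys

$$\Theta_jW_j=W_j,\qquad\lambda_{\max}(\Theta_j)=1.\tag{8}$$

These are the counterparts of the two conditions in [9, Theorem 1]. An exact SDR needs both of them, whereas (6) contains only the first. The next theorem determines the targets for which this difference can matter.

**Theorem 2.** *Consider the condition*

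$$\sum_{i=1}^K\frac1{1+\gamma_i}\le1.\tag{9}$$

*a) Suppose (9) holds, and either the errors are spherical or $N\le K$. Then every optimal solution of (2) consists of rank-one matrices, and $P_{\rm SDR}=P^\star$.*

*b) Suppose (9) fails. Then there are feasible instances with these targets, $N=K$ and spherical errors, for which $P^\star/P_{\rm SDR}$ is arbitrarily large.*

In terms of the rates $b_i=\log_2(1+\gamma_i)$, condition (9) is Kraft's inequality $\sum_i2^{-b_i}\le1$. For equal targets it reads $\gamma\ge K-1$. It involves neither the channels nor the error radii. Below we put $t_i=1/(1+\gamma_i)$ and $\rho_i=1-t_i$.

### A. The targets satisfy (9)

We prove part a). The trace count in the last step is in the spirit of the user capacity bound of [11].

Let $(W_j)$ be optimal. We first note that the ranges of the $W_j$ lie in a common space of dimension at most $K$. This is trivial if $N\le K$. For spherical errors, let $\Pi$ project orthogonally onto the span of the $\bar h_i$. Then $\Pi\,\mathcal U_i\subset\mathcal U_i$, so $(\Pi W_j\Pi)$ is feasible. Its power is strictly smaller unless $W_j=\Pi W_j\Pi$ for all $j$.

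Every $W_j$ is nonzero. Suppose one of them has rank at least two. The ranks then sum to more than $K$, so there are vectors $x_j\in\mathrm{range}(W_j)$, not all zero, whose sum is zero. Replace each zero $x_j$ by a nonzero vector in the same range. The resulting $K$ vectors span a space of dimension at most $K-1$.

Let $B=I+\sum_iY_i$. Since $\Theta_j-I=Y_j/\rho_j-B$, condition (8) gives $Y_jx_j=\rho_jBx_j$. Hence the unit vector $y_j=B^{1/2}x_j/\|B^{1/2}x_j\|$ is an eigenvector of $B^{-1/2}Y_jB^{-1/2}\succeq0$ with eigenvalue $\rho_j$. It follows that

$$\sum_j\rho_jy_jy_j^\dagger\preceq\sum_jB^{-1/2}Y_jB^{-1/2}=I-B^{-1}\prec I.$$

The left side has rank at most $K-1$. Taking traces gives $\sum_j\rho_j<K-1$, contrary to (9).

### B. The targets violate (9)

Part b) is proved in Appendix B. The construction uses a second eigenvector of $W_1$ to send useful power in the direction from which user 1 receives interference. The other users can tolerate this extra signal when (9) fails. A single beam cannot imitate it, because some channel error makes the two components cancel. The SDR then fails, but Theorem 1 and the algorithms below still apply.

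## V. Fixed Point Iteration

We compute the optimum by inner approximation, in the sense of [12]. Given a feasible $w$, let $T(w)$ be the $x$ that minimizes $\|x\|^2$, over $x$ and $s_1,\dots,s_K>0$, subject to

$$|p_i(x)^\dagger\xi|^2-|d_i^\dagger\xi|^2\ge\|F_i(x)^\dagger\xi\|^2\quad\forall\xi\in\mathcal B,\qquad d_i=p_i(x)-s_ip_i(w).\tag{10}$$

Any such $x$ is feasible for (1), and $x=w$, $s_i=1$ satisfies (10).

Write $p=p_i(x)$, $\bar p=p_i(w)$ and $F=F_i(x)$. Then

$$\frac1{s_i}\big(pp^\dagger-d_id_i^\dagger-FF^\dagger\big)=\bar pp^\dagger+p\bar p^\dagger-s_i\bar p\bar p^\dagger-\frac{FF^\dagger}{s_i},\tag{11}$$

which is a concave matrix function of $(x,s_i)$. So (10) defines a convex set. By the S-lemma [13], a real quadratic function is nonnegative on the unit ball if and only if it dominates $\lambda(1-\|\omega\|^2)$ everywhere for some $\lambda\ge0$. Taking a Schur complement, (10) becomes

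$$\begin{bmatrix}\bar pp^\dagger+p\bar p^\dagger-s_i\bar p\bar p^\dagger-\lambda_iJ&F\\F^\dagger&s_iI_K\end{bmatrix}\succeq0,\qquad\lambda_i\ge0.$$

Thus $T(w)$ is found by one semidefinite program.

**Theorem 3.** *Let $w^0$ be feasible, $w^{k+1}=T(w^k)$ and $\kappa=\eta\|w^0\|^2$. Then all iterates are feasible, they converge to a global minimizer of (1), and*

$$\|w^k\|^2-P^\star\le\Big(1-\frac1{(1+\kappa)^2}\Big)^k\big(\|w^0\|^2-P^\star\big).\tag{12}$$

The proof is in Appendix C. The rate has no explicit dependence on $N$ or $K$.

## VI. Computation Under High SNR

The bound (12) deteriorates with the SNR and presupposes a feasible start. We remove both drawbacks by allowing a small relative loss in SINR.

Fix a power budget $\bar P$ and an accuracy $0<\varepsilon\le1/16$. After rescaling the $E_i$ we may take $\bar P=1$. This leaves the product $\eta\bar P$ unchanged. Give each user an auxiliary variable $v_i\in\mathbb C$, and let $x_i=(w_i,v_i)$ and $n=K(N+1)$. Define

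$$\hat p_i(x)=(1+\varepsilon)p_i(w)+\varepsilon v_ie_0,\qquad\Sigma_i=\hat p_i(x)\hat p_i(x)^\dagger-F_i(w)F_i(w)^\dagger-\lambda_iJ,$$

$$\Psi(x,\lambda)=\sum_i\log\det\Sigma_i-\frac n\varepsilon\|x\|^2,$$

on the set where $\lambda_i\ge0$ and $\Sigma_i\succ0$.

Start from $w=0$, $v_i=\sqrt3/\varepsilon$, $\lambda_i=1$, where $\Sigma_i=I$. Given the previous iterate $x^-$, the next $(x,\lambda)$ is obtained from

$$\max_{x,\ \lambda\ge0,\ s>0}\ \sum_i\log\det(\Sigma_i-d_id_i^\dagger)-\frac n\varepsilon\|x\|^2,\qquad d_i=\hat p_i(x)-s_i\hat p_i(x^-),\tag{13}$$

with $\Sigma_i-d_id_i^\dagger\succ0$. Stop after the first step that increases $\Psi$ by at most $\varepsilon^2/8$.

By (11), problem (13) is concave in the variables $(x,s_i,\lambda_i/s_i)$. With slack matrices it becomes a determinant maximization problem [14] of size polynomial in $N$ and $K$.

**Theorem 4.** *The procedure stops after at most*

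$$1+\frac{8n}{\varepsilon^2}\log(2+4\eta\bar P)+\frac{24Kn}{\varepsilon^5}$$

*steps. If the last iterate has $\|x\|>1+\varepsilon$, then $P^\star>\bar P$. Otherwise $w/(1+\varepsilon)$ meets the power budget and gives each user $i$ an SINR of at least $(1-8\varepsilon)\gamma_i$ on all of $\mathcal U_i$.*

The proof is in Appendix D. Bisection on a common scaling of the targets turns the procedure into an approximation scheme for the largest worst-case SINR under a power budget.

The procedure also supplies a start for Theorem 3. On $\mathcal B$, its output satisfies $(1-8\varepsilon)\|F_i^\dagger\xi\|^2\le|p_i^\dagger\xi|^2\le\eta\bar P$. If $\varepsilon\le1/(32\eta\bar P)$, this implies $|p_i^\dagger\xi|^2-\|F_i^\dagger\xi\|^2\ge-1/2$. Multiplying the output by $\sqrt2$ then makes it feasible for (1).

*Remark.* Theorems 3 and 4 count convex programs, each taken to be solved exactly. We do not carry out a rounding analysis.

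## VII. Numerical Example

The following instance can be checked by hand. Let $N=K=2$ and $\gamma_1=\gamma_2=1/2$, so that (9) fails. User 1 has $\bar h_1=(1,0)$, a spherical error of squared radius $0.89$, and $\sigma_1^2=0.01$. User 2 has the known channel $(0,1)$ and $\sigma_2^2=2$.

Take $w_1=(3/\sqrt2,0)$ and $w_2=(0,1)$. User 2 meets its target with equality. For $h=(\alpha,\beta)\in\mathcal U_1$,

$$9|\alpha|^2-|\beta|^2\ge9|\alpha|^2+|\alpha-1|^2-0.89=10|\alpha-0.1|^2+0.01.$$

So user 1 is also served, with equality at $h=(0.1,\pm\sqrt{0.08})$. Give these two channels weight $25$ each, and give the channel of user 2 weight $5/2$. Then

$$Y_1=\mathrm{diag}(\tfrac12,4),\quad Y_2=\mathrm{diag}(0,\tfrac52),\quad\Theta_1=\mathrm{diag}(1,\tfrac{11}2),\quad\Theta_2=\mathrm{diag}(-\tfrac12,1).$$

Condition (6) holds, and Theorem 1 certifies that $P^\star=5.5$, although $\lambda_{\max}(\Theta_1)>1$.

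In contrast, $W_1=\mathrm{diag}(2,2/3)$ and $W_2=\mathrm{diag}(0,4/3)$ are feasible for (2), because $4(1-\sqrt{0.89})^2>0.01$. Hence $P_{\rm SDR}\le4$. In particular, having only two antennas does not make the SDR exact without some restriction on the targets.

## VIII. Conclusion

Worst-case robust downlink beamforming with ellipsoidal errors has a single KKT point up to phases, and this point can be computed by a sequence of convex programs. For spherical errors, the semidefinite relaxation is exact for all channels precisely when the target rates satisfy Kraft's inequality. We have not determined whether one algorithm can be polynomial in both $\log(1/\varepsilon)$ and the logarithm of the SNR.

## Appendix A. Proofs of Lemmas 1 and 2

*Lemma 1.* We have $R^{1/2}JR^{1/2}=aa^\dagger-A$, where $a=R^{1/2}e_0$ and $A\succeq0$. This matrix is negative semidefinite on $a^\perp$, so it has at most one positive eigenvalue. Its trace is $\mathrm{Tr}(RJ)>0$. It therefore has exactly one positive eigenvalue $\theta_0$, and the others satisfy $\sum_{l\ge1}|\theta_l|<\theta_0$. Take an orthonormal eigenbasis $u_0,\dots,u_N$ and set $\xi_l=R^{1/2}u_l$. $\square$

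*Lemma 2.* Replacing $R$ by $R+\delta e_0e_0^\dagger$ and letting $\delta\downarrow0$, we may assume $\mathrm{Tr}(RJ)>0$. Suppose (4) fails. Then there is a complex $\zeta$ with $|\zeta|<1$ such that

$$\mathrm{Tr}(RM)=0,\qquad M=qp^\dagger-\zeta GF^\dagger.$$

Every vector in $\mathcal K=\{\xi:\xi^\dagger J\xi>0\}$ is a nonzero multiple of a point of $\mathcal B$. By admissibility, for all $\xi,\xi'\in\mathcal K$,

$$|\xi^\dagger M\xi'|\ge|q^\dagger\xi|\,|p^\dagger\xi'|-|\zeta|\,\|G^\dagger\xi\|\,\|F^\dagger\xi'\|>0.\tag{14}$$

Take the decomposition of Lemma 1 and write $M_{kl}=\xi_k^\dagger M\xi_l$. By (14), $M_{00}\ne0$. Choose numbers $\tau_l>|\theta_l|/\theta_0$, for $l\ge1$, with $\sum_{l\ge1}\tau_l<1$.

If $|z|^2\le1/\tau_l$, both $\xi_0+z\xi_l$ and $\xi_0+z^*\xi_l$ lie in $\mathcal K$, where $z^*$ is the conjugate of $z$. By (14), the polynomial

$$(\xi_0+z^*\xi_l)^\dagger M(\xi_0+z\xi_l)=M_{00}+(M_{0l}+M_{l0})z+M_{ll}z^2$$

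has no zero in that disc. If $M_{ll}\ne0$, the product of its roots is $M_{00}/M_{ll}$. So in all cases $|M_{ll}|\le\tau_l|M_{00}|$. (This step is the one used in Asano's contraction [15].) Therefore

$$|\mathrm{Tr}(RM)|=\Big|\sum_{l=0}^NM_{ll}\Big|\ge\Big(1-\sum_{l\ge1}\tau_l\Big)|M_{00}|>0,$$

a contradiction. $\square$

## Appendix B. Proof of Theorem 2 b)

Choose an inclusion-minimal set of users with $\sum t_i>1$. It has at least two members. Label it $\{1\}\cup\mathcal I$, and let $\tau=\sum_{j\in\mathcal I}t_j$. Then $\rho_1<\tau\le1$.

Let $e_1,\dots,e_K$ be the standard basis of $\mathbb C^K$. Define a unit vector $z$ by $z_j=\sqrt{t_j/\tau}$ for $j\in\mathcal I$ and $z_j=0$ otherwise. Let $\Pi$ project onto the orthogonal complement of $e_1$ and $z$. For $L>1$ put

$$c=L^{-2},\qquad D=zz^\dagger+L\Pi,\qquad D^+=zz^\dagger+L^{-1}\Pi.$$

User 1 has $\bar h_1=e_1$, error radius $\sqrt{1-c}$ and $\sigma_1^2=c^2/2$. User $k\ge2$ has the known channel $De_k$ and noise power

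$$\sigma_k^2=y_k^2/\rho_k-y_k,\qquad y_k=1-\rho_1z_k^2.$$

This is positive because $\rho_1z_k^2<t_k$, and it does not depend on $L$. The instance is feasible: use zero forcing within $e_1^\perp$ for the users $k\ge2$, and a large multiple of $e_1$ for user 1.

*The value of the SDR stays bounded.* Let $a_j=e_j-\rho_1z_jz$ for $j\ge2$, and set

$$W_j=D^+a_ja_j^\dagger D^+\quad(j\ge2),\qquad W_1=\gamma_1\big(2e_1e_1^\dagger+t_1^2zz^\dagger\big).$$

Since $\sum_{j\ge2}a_ja_j^\dagger=t_1^2zz^\dagger+\Pi$, we have $\sum_{j\ge2}W_j=t_1^2zz^\dagger+c\Pi$. The total power is thus bounded as $L\to\infty$.

User $k\ge2$ receives useful power $y_k^2$. The total power it receives is $1-z_k^2+(1+\gamma_1)t_1^2z_k^2=y_k$. Its constraint therefore holds with equality. For user 1, let $h\in\mathcal U_1$ have first entry $\alpha$. The left side of its constraint is

$$2|\alpha|^2-c\|\Pi h\|^2\ge2|\alpha|^2+c|\alpha-1|^2-c(1-c)\ge\frac{2c}{2+c}-c+c^2\ge\frac{c^2}2.$$

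Hence $(W_j)$ is feasible.

*The value of (1) tends to infinity.* Suppose instead that there are feasible beamformers of bounded power along a sequence $L\to\infty$. Fix $j\in\mathcal I$ and let $u=w_1\pm\sqrt{\gamma_1}\,w_j$. The constraint of user 1 implies $h^\dagger u\ne0$ on $\mathcal U_1$, that is, $|e_1^\dagger u|>\sqrt{1-c}\,\|u\|$. So the component of $u$ orthogonal to $e_1$ has norm at most $\|u\|/L$.

Subtracting the two choices of $u$, the component of $w_j$ orthogonal to $e_1$ is $O(1/L)$. Thus $Dw_j$ is bounded and $z^\dagger Dw_j\to0$. Along a subsequence, the matrix $(e_k^\dagger Dw_j)_{k,j\in\mathcal I}$ converges to a matrix $A$. This matrix is singular, since $\sum_kz_kA_{kj}=0$ for all $j$. In the limit, the constraint of user $k\in\mathcal I$ gives

$$|A_{kk}|^2\ge\rho_k\Big(\sum_j|A_{kj}|^2+\sigma_k^2\Big)>\rho_k\sum_j|A_{kj}|^2.$$

Let $x$ be a unit vector with $Ax=0$. Then $A_{kk}x_k=-\sum_{j\ne k}A_{kj}x_j$, and the Cauchy–Schwarz inequality yields

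$$|A_{kk}|^2\le(1-|x_k|^2)\sum_j|A_{kj}|^2.$$

Hence $|x_k|^2<t_k$ for every $k\in\mathcal I$. Summing gives $1<\tau$, a contradiction. $\square$

The zero radii are inessential. Doubling the power of a feasible point of (1) or (2) creates slack that absorbs sufficiently small positive radii, and enlarging the radii cannot decrease $P^\star$.

## Appendix C. Proof of Theorem 3

Let $w$ be feasible with $\|w\|\le\|w^0\|$. When $\|x\|\le\|w\|$, constraint (10) at $\xi=e_0$ confines $s_i$ to a compact subinterval of $(0,\infty)$. So a minimizer $(x,s)$ exists. Its $x$ is the point of least norm in a convex set containing $w$. It is therefore unique, and

$$\|x-w\|^2\le\|w\|^2-\|x\|^2.\tag{15}$$

In the direction $(x,s)$, each active constraint (10) has derivative $2$. The multiplier rule gives matrices $R_i\in\mathcal R$. Put

$$\delta_j=x_j-s_jw_j,\qquad g_j=Y_j\delta_j/\gamma_j,\qquad\Delta=\langle\delta,g\rangle\ge0.$$

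Stationarity in $x$, stationarity in $s$, and complementary slackness read

$$\Theta_jx_j=x_j+g_j,\qquad\mathrm{Re}\,w_j^\dagger g_j=0,\qquad\sum_jx_j^\dagger\Theta_jx_j=\sum_ir_i+\Delta.$$

The second relation gives $\Delta=\langle x,g\rangle=\langle x-w,g\rangle$. The other two then give $\sum_ir_i=\|x\|^2$.

For $R_j\in\mathcal R$ we have $\mathrm{Tr}\,R_j\le2r_j$. Hence $\|Y_j\|/\gamma_j\le\eta r_j\le\kappa$, and so $\|g\|^2\le\kappa\Delta$. Together with $\Delta\le\|x-w\|\,\|g\|$, this yields

$$\Delta\le\kappa\|x-w\|^2.\tag{16}$$

Let $y$ be a global minimizer. Since $x$ is feasible for (1), Lemma 3 gives $\langle x+g,y\rangle\ge\|x\|^2$ after a rotation of $y$. Therefore

$$P^\star=\|y\|^2\ge2\langle x+g,y\rangle-\|x+g\|^2\ge\|x\|^2-2\Delta-\|g\|^2\ge\|x\|^2-(2+\kappa)\Delta.$$

By (15) and (16),

$$\|x\|^2-P^\star\le\kappa(2+\kappa)\big(\|w\|^2-\|x\|^2\big).$$

Rearranging and iterating gives (12). By (12) and (15), the steps $\|w^{k+1}-w^k\|$ are bounded by a convergent geometric series. So the iterates converge, and their limit is feasible with power $P^\star$. $\square$

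## Appendix D. Proof of Theorem 4

We take $\bar P=1$ and write $\mu=n/\varepsilon$.

*Number of steps.* The top left entry of $\Sigma_i\succ0$ gives $\lambda_i\le\|\hat p_i\|^2$. Hence

$$\Sigma_i\preceq2\|\hat p_i\|^2I\preceq(2+4\eta)\|x\|^2I.$$

Since $\mu\ge n$,

$$\Psi\le n\log\big((2+4\eta)\|x\|^2\big)-\mu\|x\|^2\le n\log(2+4\eta).\tag{17}$$

The objective of (13) is at most $\Psi$. So on its superlevel sets $x$ and $\lambda$ are bounded. The top left entry of $\Sigma_i-d_id_i^\dagger$ confines $s_i$ to a compact subinterval of $(0,\infty)$. The superlevel sets are thus compact, and the maximum is attained.

At a maximizer put $R_i=(\Sigma_i-d_id_i^\dagger)^{-1}$. The previous iterate, with $s_i=1$, is feasible for (13) and has value $\Psi(x^-,\lambda^-)$. By the matrix determinant lemma,

$$\Psi(x,\lambda)-\Psi(x^-,\lambda^-)\ge\sum_i\log(1+d_i^\dagger R_id_i)\ge0.\tag{18}$$

The initial value of $\Psi$ is $-3Kn/\varepsilon^3$, and every step except the last gains more than $\varepsilon^2/8$. The bound on the number of steps follows from (17).

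*Optimality conditions of the last step.* Write $\hat p_i=\hat p_i(x)$, $F_i=F_i(w)$ and $u_i=s_i\hat p_i(x^-)=\hat p_i-d_i$. Then

$$R_i^{-1}=u_i\hat p_i^\dagger+\hat p_iu_i^\dagger-u_iu_i^\dagger-F_iF_i^\dagger-\lambda_iJ.\tag{19}$$

Optimality in $\lambda_i\ge0$ gives $R_i\in\mathcal R$ and $\lambda_i\mathrm{Tr}(R_iJ)=0$. Optimality in $s_i$ gives $\mathrm{Re}\,u_i^\dagger R_id_i=0$. Optimality in $x$ gives, for every $y=(w',v')$,

$$\mu\langle x,y\rangle=\sum_i\Big[\mathrm{Re}\,u_i^\dagger R_i\hat p_i(y)-\mathrm{Re}\,\mathrm{Tr}\big(F_i^\dagger R_iF_i(w')\big)+r_i\Big].\tag{20}$$

The term $r_i$ compensates for the constant column of $F_i$. Multiply (19) by $R_i$ and take the trace. The first two conditions give

$$\mathrm{Re}\,u_i^\dagger R_i\hat p_i-\mathrm{Tr}(F_i^\dagger R_iF_i)=N+1.$$

So (20) with $y=x$ becomes

$$\mu\|x\|^2=n+\sum_ir_i.\tag{21}$$

*The infeasibility test.* The pair $(\hat p_i,F_i)$ is admissible, because $\Sigma_i\succ0$ and $\lambda_i\ge0$. By (18) and the stopping rule, $d_i^\dagger R_id_i\le e^{\varepsilon^2/8}-1\le\varepsilon^2/4$. For $\xi\in\mathcal B$ we therefore have

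$$|d_i^\dagger\xi|^2\le(d_i^\dagger R_id_i)(\xi^\dagger R_i^{-1}\xi)\le\frac{\varepsilon^2}4|\hat p_i^\dagger\xi|^2.$$

Since $(1+\varepsilon)(1-\varepsilon/2)\ge1$, the pair $((1+\varepsilon)u_i,F_i)$ is admissible as well.

Suppose $P^\star\le1$. Let $w'$ be a minimizer of (1), rotated so that $u_i^\dagger R_ip_i(w')\ge0$ for all $i$, and let $y=(w',0)$. Then $\hat p_i(y)=(1+\varepsilon)p_i(w')$. Applying Lemma 2 to $((1+\varepsilon)u_i,F_i)$ and $(p_i(w'),F_i(w'))$ shows that the $i$th bracket in (20) is at least $r_i$. With (21),

$$\mu\|x\|\ge\mu\langle x,y\rangle\ge\mu\|x\|^2-n.$$

Thus $\|x\|^2\le\|x\|+\varepsilon$, which implies $\|x\|\le1+\varepsilon$.

*Quality of the output.* Suppose $\|x\|\le1+\varepsilon$, so that $|v_i|\le2$. For $\xi\in\mathcal B$, admissibility and $\|F_i^\dagger\xi\|\ge1$ give

$$(1+\varepsilon)|p_i(w)^\dagger\xi|\ge\|F_i^\dagger\xi\|-2\varepsilon\ge(1-2\varepsilon)\|F_i^\dagger\xi\|.$$

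Dividing $w$ by $1+\varepsilon$ brings its power to at most one, and lowers each SINR by a factor of at most $(1+\varepsilon)^2$. The SINR of user $i$ is then at least

$$\gamma_i\frac{(1-2\varepsilon)^2}{(1+\varepsilon)^4}\ge(1-8\varepsilon)\gamma_i.\qquad\square$$
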